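\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\0}{\mathbf{0}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dz}{\mathcal{D}_{\mathbf{0}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title[Metastability for a stochastic PDE with blow-up]{A short proof of metastability for a stochastic PDE with blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification:} 60H15, 35K57, 35B44.}
\keywords{stochastic heat equation, small noise, blow-up, metastability, Gibbs measure}

\begin{abstract}
We give a short proof of the theorems of Groisman, Saglietti and Saintier on the equation $\p_tU=\p^2_{xx}U+U|U|^{p-1}+\ve\dot W$. They concern the magnitude and the exponential law of the explosion time, the route of escape, the stability of time averages, and the convergence of the explosion time for data that blow up without noise. We start the process from a small Brownian bridge, so that its law is dominated at all times by a Gibbs measure. This inequality takes the place of the Freidlin--Wentzell theory of exit from a domain. The argument covers every $p>1$, whereas metastability was originally obtained for $p<5$.
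\end{abstract}

\maketitle

\section{Introduction}

Fix $p>1$ and put $g(y)=y|y|^{p-1}$. The subject of this article is the limit $\ve\to0$ of
\begin{equation}\label{spde}
\left\{\begin{array}{rll}
\p_t U^{u,\ve} &= \p^2_{xx}U^{u,\ve}+g(U^{u,\ve})+\ve\dot W & \quad t>0,\ 0<x<1\\
U^{u,\ve}(t,0)&=U^{u,\ve}(t,1)=0 & \quad t>0\\
U^{u,\ve}(0,x)&=u(x),
\end{array}\right.
\end{equation}
driven by a space-time white noise $\dot W$. For $\ve=0$ this is the gradient flow of a potential $S$ with a single well, centered at the null function $\0$. The lowest passes out of the well are two equilibria $\pm z$. Beyond them $S$ is unbounded from below and solutions blow up.

Groisman, Saglietti and Saintier \cite{GSS} showed that, for $p<5$ and data attracted to $\0$, the life of the perturbed system has three stages.
\begin{enumerate}
\item[i.] \textit{Relaxation.} The process approaches $\0$ and spends nearly all its time there.
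\item[ii.] \textit{Escape.} After an almost exponentially distributed time, of order $e^{2S(z)/\ve^2}$, it leaves the domain of attraction near $z$ or $-z$.
\item[iii.] \textit{Explosion.} It then blows up.
\end{enumerate}
They also showed that, for data which blow up through one side without noise, a small noise barely changes the explosion time.

Their proof follows the scheme of \cite{GOV}, in which one studies the exit from an auxiliary domain. They build the domain from the phase diagram of the deterministic equation, the quasipotential, and an a priori bound that needs $p<5$. The exit problem is solved in the thesis \cite{Sag} by adapting \cite{B1,B2,GOV} and the coupling of \cite{M}. A general exit theory was later developed in \cite{SS} for dissipative nonlinearities, and Eyring--Kramers formulas for gradient equations with several wells are proved in \cite{Bar,BG,BD}. These last four works do not treat explosion times.

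The proof given here rests on one observation. Let $\nu_\ve$ be the law of a Brownian bridge multiplied by $\ve/\sqrt2$. The Gibbs measure of \eqref{spde} is
\begin{equation}\label{gibbs}
\mu_\ve(dv)=e^{2Q(v)/\ve^2}\,\nu_\ve(dv),\qquad Q(v)=\frac1{p+1}\int_0^1|v|^{p+1}.
\end{equation}
It has infinite mass, but $\nu_\ve\le\mu_\ve$. Hence the process started from $\nu_\ve$ and killed at explosion has law at most $\mu_\ve$ \emph{at every time}. As auxiliary domain we take a ball of $L^{p+1}$ just large enough to contain $\pm z$. Inside it $\mu_\ve$ concentrates at $\0$, so at any given time the process is very likely either to be near $\0$ or to have left already. The stability of time averages then follows from Markov's inequality, and the exponential law from the Markov property at deterministic times. We never have to follow the process near a saddle. We need no quasipotential, no classification of the equilibria, and no restriction on $p$.

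The statements we prove are those of the 2015 version of \cite{GSS}, which are uniform over bounded sets of data away from the boundary of the relevant domain. The errata to \cite{Sag} report that an estimate behind this uniformity is false, and replace such sets by ``compactifiable'' ones. Lemma \ref{bounded} recovers the original uniformity by a comparison argument.

Several ingredients are borrowed. From \cite{GSS} we keep the use of an auxiliary domain and the idea of forcing explosion with a subsolution of very negative potential. The geometry in Section \ref{secg} is the potential well of Payne and Sattinger \cite{PS}, and the reversed orbit in Lemma \ref{wayout} is the classical one \cite{FW}. Bounding hitting probabilities by an invariant measure is a standard device for reversible lattice dynamics \cite{OV}. So is deducing an exponential law from recurrence and loss of memory \cite{CGOV,FMNS}. For the loss of memory we combine contraction under a common noise, as in \cite{MOS}, with coupling by change of measure, as in \cite{Wang}.

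Section \ref{defr} contains the definitions, the three Gaussian facts that we quote, and the results. Section \ref{deter} deals with the deterministic flow and Section \ref{explo} with data that blow up. The auxiliary domain is introduced in Section \ref{secg}, and Section \ref{escape} describes how the process started from $\nu_\ve$ leaves it. Section \ref{final} passes to general data and completes the proofs. An appendix proves two standard auxiliary facts.

\section{Definitions and results}\label{defr}

\subsection{The equation without noise}

Let $E$ be the space of continuous functions on $[0,1]$ that vanish at both endpoints. We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_q$ for the norm of $L^q(0,1)$, and $\|\xi\|_{[0,T]}=\sup_{t\le T}\|\xi(t)\|$ for functions of time and space. Closed balls of $E$ are denoted by $B_r(v)$, and $B_r=B_r(\0)$. The potential is
$$
S(v)=\tfrac12\|v'\|_2^2-Q(v)\quad\text{for } v\in H^1_0,\qquad S(v)=+\infty\quad\text{otherwise}.
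$$

For $u\in E$, let $U^u$ be the solution of \eqref{spde} with $\ve=0$ and let $\tau^u$ be its explosion time. Let $\Dz$ be the set of $u$ for which $\tau^u=\infty$ and $U^u(t)\to\0$. Let $\D_e^+$ be the set of $u$ for which $\tau^u<\infty$ and $U^u$ is bounded from below. Put $\D_e^-=-\D_e^+$ and $\D_e^*=\D_e^+\cup\D_e^-$.

The solutions of $y''+g(y)=0$ with $y(0)=0<y'(0)$ oscillate, and they are obtained from one another by the scaling $y\mapsto\lambda^{2/(p-1)}y(\lambda\,\cdot)$. Exactly one has its first positive zero at $1$. Thus there is a unique nonnegative equilibrium $z\ne\0$, and it is positive on $(0,1)$. We set $\Delta=2S(z)$.

\subsection{Solutions of the stochastic equation}

The Dirichlet heat semigroup $\Phi_t$ preserves positivity and is strongly continuous on $E$. For bounded $f$ it satisfies
\begin{equation}\label{heat}
\|\Phi_tf\|\le\|f\|,\qquad \|\Phi_tf\|\le(4\pi t)^{-1/2}\|f\|_1,\qquad \|\p_x\Phi_tf\|\le t^{-1/2}\|f\|.
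\end{equation}
We write $\Phi u$ for the path $t\mapsto\Phi_tu$, and $(\Phi*f)(t)=\int_0^t\Phi_{t-s}f(s)\,ds$.

Let $\xi$ be continuous on $[0,\infty)\times[0,1]$. By Picard iteration the equation
$$
X=\xi+\Phi*g(X)
$$
has a unique continuous solution $X^\xi$ on a maximal interval $[0,\tau(\xi))$, and $X^\xi$ is unbounded if $\tau(\xi)<\infty$. We call $\xi$ the \emph{input}. The solution depends monotonically and continuously on it (Proposition \ref{basic}).

The input of $U^u$ is $\Phi u$. The mild solution $U^{u,\ve}$ of \eqref{spde}, up to its explosion time $\tau^u_\ve$, is the solution with input $\Phi u+\ve V$, where $V(t)=\int_0^t\Phi_{t-s}\,dW(s)$ is a continuous Gaussian field \cite{W}. For a finite stopping time $s$, the field $V^s(t)=V(s+t)-\Phi_tV(s)$ is a copy of $V$ independent of the past. On $\{s<\tau_\ve^u\}$ the path $U^{u,\ve}(s+\cdot)$ has input $\Phi U^{u,\ve}(s)+\ve V^s$, which gives the strong Markov property. When the datum is indicated by writing $P_u$, we abbreviate the process to $U$ and its explosion time to $\tau_\ve$.

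\subsection{Gaussian estimates}

We quote three classical results.

\smallskip
\noindent$\bullet$ \textbf{Tail of the supremum} \cite[Chapter 3]{LT}. A continuous centered Gaussian field $\Gamma$ on a compact set, with maximal variance $s^2$, satisfies $\lambda^{-2}\log P(\sup|\Gamma|>\lambda)\to-1/(2s^2)$ as $\lambda\to\infty$. Up to time $T$ the variance of $V$ is at most $\int_0^T(8\pi t)^{-1/2}dt<\sqrt T/2$. So for fixed $\eta,T>0$ and small $\ve$,
\begin{equation}\label{tail}
P\big(\ve\|V\|_{[0,T]}>\eta\big)\le\exp\Big(-\frac{\eta^2}{\ve^2\sqrt T}\Big).
\end{equation}

\noindent$\bullet$ \textbf{Schilder's theorem for the bridge} \cite[Chapter 12]{DZ}. For every closed $A\subseteq E$,
\begin{equation}\label{schilder}
\limsup_{\ve\to0}\ve^2\log\nu_\ve(A)\le-\inf\{\|v'\|_2^2: v\in A\cap H_0^1\}.
\end{equation}

\noindent$\bullet$ \textbf{Girsanov's theorem} \cite[Chapter 10]{DZ}. Let $h$ be predictable, with $\int_0^T\!\int_0^1h^2\le\Lambda$ for a constant $\Lambda$, and let $Z=\exp(-\iint h\,dW-\frac12\iint h^2)$. Then $\dot W+h$ is a white noise on $[0,T]$ under the probability $Z\,dP$, and $\mathbb E Z^2\le e^\Lambda$. For deterministic $h\in L^2$, this and the symmetry $W\mapsto-W$ give
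\begin{equation}\label{shift}
P\big(\|\ve V-\Phi*h\|_{[0,T]}\le\eta\big)\ge \exp\Big(-\frac1{2\ve^2}\iint h^2\Big)\,P\big(\ve\|V\|_{[0,T]}\le\eta\big).
\end{equation}

\subsection{Main results}

We say that $\K$ is \emph{well inside} $\D$ if $\K$ is bounded and there is $\rho>0$ with $B_\rho(u)\subseteq\D$ for all $u\in\K$. Since balls are connected, this means that $\K$ is a bounded subset of $\D$ at a positive distance from $\p\D$. In all five theorems $p>1$ is arbitrary. The first concerns data that explode without noise.

\begin{theorem}\label{thm1}
Let $\K$ be well inside $\D_e^*$ and let $\delta>0$. There is $C>0$ such that, for all small $\ve$,
$$
\sup_{u\in\K}P_u\big(|\tau_\ve-\tau^u|>\delta\big)\le e^{-C/\ve^2}.
$$
\end{theorem}

The other four describe metastability. We begin with the size of the explosion time.

\begin{theorem}\label{thm2}
Let $\K$ be well inside $\Dz$ and let $\delta>0$. Then
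$$
\lim_{\ve\to0}\ \inf_{u\in\K}P_u\Big(e^{(\Delta-\delta)/\ve^2}<\tau_\ve<e^{(\Delta+\delta)/\ve^2}\Big)=1.
$$
\end{theorem}

Next comes the route of escape. Let $\tau_\ve(\Dz^c)$ be the first time at which $U\notin\Dz$.

\begin{theorem}\label{thm3}
Let $\K$ be well inside $\Dz$ and let $\delta>0$. Then
$$
\lim_{\ve\to0}\ \inf_{u\in\K}P_u\Big(\tau_\ve(\Dz^c)<\tau_\ve,\ \ U\big(\tau_\ve(\Dz^c)\big)\in B_\delta(z)\cup B_\delta(-z)\Big)=1.
$$
\end{theorem}

Put $\beta_\ve=\inf\{t\ge0:P_\0(\tau_\ve>t)\le e^{-1}\}$. By Theorem \ref{thm2}, $\ve^2\log\beta_\ve\to\Delta$. On this scale the explosion time is exponentially distributed.

\begin{theorem}\label{thm4}
Let $\K$ be well inside $\Dz$ and let $t>0$. Then
$$
\lim_{\ve\to0}\ \sup_{u\in\K}\big|P_u(\tau_\ve>t\beta_\ve)-e^{-t}\big|=0.
$$
\end{theorem}

Lastly, time averages see only the equilibrium $\0$.

\begin{theorem}\label{thm5}
Put $R_\ve=\ve\beta_\ve$, so that $R_\ve\to\infty$ and $R_\ve/\beta_\ve\to0$. Let $\K$ be well inside $\Dz$, let $\delta>0$, and let $f:E\to\R$ be bounded and continuous. Then
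$$
\lim_{\ve\to0}\ \sup_{u\in\K}P_u\left(\sup_{0\le t\le\tau_\ve-R_\ve}\left|\frac1{R_\ve}\int_t^{t+R_\ve}f(U(s))\,ds-f(\0)\right|>\delta\right)=0.
$$
\end{theorem}

In \cite{GSS} the last theorem asserts the existence of some such $R_\ve$, with the supremum over $t\le\tau_\ve-3R_\ve$, and the boundary of $\Dz$ is denoted there by $\mathcal W$.

\section{The deterministic system}\label{deter}

We first look near the origin. Define $r_0$ by $p(2r_0)^{p-1}=\frac1{12}$, so that $g$ is $\frac1{12}$-Lipschitz on $[-2r_0,2r_0]$.

\begin{lemma}\label{origin}
Let $0<r\le r_0$, let $u,v\in B_r$, and let $w$ be continuous with $\|w\|_{[0,1]}\le r/2$. The solutions $X,Y$ with inputs $\Phi u+w$ and $\Phi v+w$ exist on $[0,1]$ and satisfy
$$
\|X\|_{[0,1]}<2r,\quad \|X(1)\|\le r,\quad \|X-Y\|_{[0,1]}\le2\|u-v\|,\quad \|X(1)-Y(1)\|\le\tfrac12\|u-v\|.
$$
\end{lemma}

\begin{proof}
For $t\le1$, as long as $\|X\|$ has not exceeded $2r$, we have $\|X(t)\|\le r+\frac r2+\frac r6<2r$. This proves the first bound. By \eqref{heat}, $\|\Phi_1f\|\le\frac13\|f\|$, so $\|X(1)\|\le\frac r3+\frac r2+\frac r6=r$. The third bound follows from $\|X-Y\|_{[0,1]}\le\|u-v\|+\frac1{12}\|X-Y\|_{[0,1]}$. It gives in turn $\|X(1)-Y(1)\|\le(\frac13+\frac16)\|u-v\|$.
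\end{proof}

Taking $v=\0$ and $w=0$, we see that an orbit starting at $u\in B_{r_0}$ stays in $B_{2\|u\|}$ and tends to $\0$. So $B_{r_0}\subseteq\Dz$, and $\Dz$ is open by continuous dependence.

We turn to blow-up. For $\eta\in[0,1]$ let $Y_\eta=X^{\Phi u-\eta}+\eta$. This function solves
\begin{equation}\label{sub}
Y_\eta=\Phi u+\Phi*g(Y_\eta-\eta),
\end{equation}
and $Y_0=U^u$. The corresponding potential is $S_\eta(v)=\frac12\|v'\|_2^2-Q(v-\eta)$.

We recall a fact about the linear equation, which one reads off from the sine series. If $y_0\in H^1_0$ and $f\in L^2((0,T)\times(0,1))$, then $y=\Phi y_0+\Phi*f$ is the unique solution of $\p_ty=\p_{xx}^2y+f$, $y(0)=y_0$, in
$$
\mathcal H_T=H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0).
$$
Moreover $\frac12\|\p_xy\|_2^2$ is absolutely continuous, with derivative $-\int\p^2_{xx}y\,\p_ty$. Since $Y_\eta(t)\in H^1_0$ for $t>0$ by \eqref{heat}, we obtain, before explosion,
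\begin{equation}\label{energy}
S_\eta(Y_\eta(s))-S_\eta(Y_\eta(t))=\int_s^t\|\p_tY_\eta\|_2^2,\qquad 0<s<t.
\end{equation}
If $u\in H_0^1$ this holds for $s=0$ too.

\begin{lemma}\label{fast}
For every $\delta>0$ there is $M$ such that, for all $u\in E$ and $\eta\in[0,1]$, if $S_\eta(Y_\eta(t_1))\le-M$ then $Y_\eta$ explodes before time $t_1+\delta$.
\end{lemma}

\begin{proof}
The function $y=\|Y_\eta\|_2^2$ satisfies
$$
\tfrac12\dot y=-2S_\eta(Y_\eta)+\int_0^1\Big[\tfrac{p-1}{p+1}|Y_\eta-\eta|^{p+1}+\eta\, g(Y_\eta-\eta)\Big].
$$
The integrand is at least $c|Y_\eta|^{p+1}-C$, with $c,C>0$ depending only on $p$. If $M\ge C$, then \eqref{energy} and Jensen's inequality give $\dot y\ge M+cy^{(p+1)/2}$ after $t_1$. The remaining lifetime is therefore at most $\int_0^\infty(M+cy^{(p+1)/2})^{-1}dy$, which tends to $0$ as $M\to\infty$.
\end{proof}

The next statement is known; see \cite{QS}. In one dimension it has a quick proof, based on the first integral of the stationary equation.

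\begin{prop}\label{dich}
For each $u\in E$ one of the following holds.
\begin{enumerate}
\item[i.] $\tau^u<\infty$ and $S(U^u(t))\to-\infty$ as $t\nearrow\tau^u$.
\item[ii.] $\tau^u=\infty$ and $U^u(t_n)$ converges in $H^2$ to an equilibrium for some $t_n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $u\in H_0^1$. If $S(U^u(t))$ is unbounded from below, (i) holds by \eqref{energy} and Lemma \ref{fast}. Suppose it is bounded. By \eqref{energy}, $\omega(t)=\|\p_tU^u(t)\|_2$ belongs to $L^2(0,\tau^u)$. For almost every $t$, the function $v=U^u(t)$ lies in $H^2\cap H_0^1$ and $\|v''+g(v)\|_2=\omega(t)$. From
$$
\tfrac{p-1}2\|v'\|_2^2-(p+1)S(v)=\int_0^1v\,(v''+g(v))\le\|v'\|_2\,\omega
$$
we get $\|v'\|_2\le C(1+\omega)$, with $C$ independent of $t$. The function $H=\frac12(v')^2+\frac1{p+1}|v|^{p+1}$ has derivative $v'(v''+g(v))$. Hence
$$
\frac{\|v\|^{p+1}}{p+1}\le\int_0^1H+\int_0^1|H'|\le\|v'\|_2^2-S(v)+\|v'\|_2\,\omega\le C'(1+\omega^2).
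$$
If $\tau^u$ were finite, $\|g(U^u(t))\|$ would thus be integrable on $(0,\tau^u)$. Then $U^u=\Phi u+\Phi*g(U^u)$ would be bounded, which is absurd.

So $\tau^u=\infty$, and we can choose times $t_n\to\infty$ as above with $\omega(t_n)\to0$. The functions $v_n=U^u(t_n)$ are bounded in $H_0^1$, so a subsequence converges uniformly to some $\zeta$. Along it $v_n''\to-g(\zeta)$ in $L^2$, which proves (ii).
\end{proof}

The last lemma of this section reduces bounded sets of data to compact ones.

\begin{lemma}\label{bounded}
Let $\D$ be $\Dz$ or $\D_e^+$, and let $\K$ be well inside $\D$. There is $t_0\in(0,\inf_\K\tau^u)$ such that $\{U^u(s):u\in\K,\ s\le t_0\}$ is well inside $\D$, and the closure $\K'$ of $\{U^u(t_0):u\in\K\}$ is a compact subset of $\D$.
\end{lemma}

\begin{proof}
By comparison, an element of $E$ lying between two elements of $\D$ belongs to $\D$. Choose $M$ and $\rho\le1$ such that $\K\subseteq B_M$ and $B_\rho(u)\subseteq\D$ for $u\in\K$. Take $t_0$ with $2t_0(M+3)^p<1$. For $v\in B_{M+2}$, the solution $U^v$ then exists on $[0,2t_0]$ and is bounded there by $\|v\|+1$. Gronwall's lemma and \eqref{heat} give
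$$
\|\p_xU^v(t_0)-\p_xU^w(t_0)\|\le C\|v-w\|,\qquad v,w\in B_{M+2}.
$$
Taking $w=\0$ shows that $\K'$ is compact. Integrating from the nearer endpoint shows that $|U^v(t_0)-U^w(t_0)|\le C\|v-w\|\,\phi$, where $\phi(x)=\sin\pi x$.

Put $a=\rho e^{-2\pi^2t_0}$ and $\eta=\min\{1,a/C\}$. Let $u\in\K$, $s\le t_0$ and $v\in B_\eta(U^u(s))$. Since $\Phi_t\phi=e^{-\pi^2t}\phi$, the last bound and Proposition \ref{basic}(i) yield
$$
U^{u-\rho\phi}(s+t_0)\le U^u(s+t_0)-a\phi\le U^v(t_0)\le U^u(s+t_0)+a\phi\le U^{u+\rho\phi}(s+t_0).
$$
The two outer functions belong to $\D$. Hence so does $U^v(t_0)$, and so does $v$. Thus $B_\eta(U^u(s))\subseteq\D$, which proves the remaining claims.
\end{proof}

\section{The explosion time for $u\in\D_e^*$}\label{explo}

Theorem \ref{thm1} comes from a deterministic fact: one-sided blow-up is stable under uniformly small changes of the input.

\begin{prop}\label{robust}
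Let $u\in\D_e^+$ and $\delta>0$. There is $\eta>0$ such that, whenever $\|\xi-\Phi u\|_{[0,\tau^u+\delta]}\le\eta$, we have $|\tau(\xi)-\tau^u|<\delta$ and $X^\xi$ is bounded from below. In particular $\D_e^+$ is open.
\end{prop}

\begin{proof}
Let $U^u\ge-L$. We may assume that $\delta<\tau^u$ and $\delta(L+3)^p<1$. Take $M$ from Lemma \ref{fast}. By Proposition \ref{dich} there is $t_1\in(\tau^u-\delta,\tau^u)$ with $S(U^u(t_1))<-M$.

As $\eta\to0$, $Y_\eta\to U^u$ uniformly on $[0,t_1]$ by Proposition \ref{basic}(ii). By \eqref{sub} and \eqref{heat}, $Y_\eta(t_1)\to U^u(t_1)$ in $C^1$. So we can fix $\eta\in(0,1]$ such that
$$
S_\eta(Y_\eta(t_1))\le-M,\qquad Y_\eta\ge-L-1\ \text{ on }[0,t_1],
$$
and such that $\tau(\xi)>t_1$ for every $\xi$ as in the statement.

By Lemma \ref{fast}, $Y_\eta$ explodes before $t_1+\delta$. After $t_1$, as long as $Y_\eta\ge-L-2$, its source term is at least $-(L+3)^p$, and so $Y_\eta\ge-L-1-\delta(L+3)^p>-L-2$. Hence $Y_\eta$ never reaches $-L-2$, and it is unbounded from above. By comparison, $X^\xi\ge Y_\eta-\eta$ while both exist. Therefore $t_1<\tau(\xi)<t_1+\delta$ and $X^\xi\ge-L-3$.
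\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The sets $\D_e^\pm$ are open and disjoint, so a ball contained in $\D_e^*$ lies in one of them. By symmetry we may assume that $\K$ is well inside $\D_e^+$. Take $t_0$ and $\K'$ from Lemma \ref{bounded}. Cover $\K'$ by finitely many balls $B_{\eta_i/3}(v_i)$, where $v_i\in\K'$ and $\eta_i$ is given by Proposition \ref{robust} for $v_i$ and $\delta/2$. Put $\eta=\min_i\eta_i/3$ and $T=\max_i\tau^{v_i}+\delta$.

By \eqref{tail} and Proposition \ref{basic}(ii), outside an event of probability at most $e^{-C/\ve^2}$ we have, for all $u\in\K$,
$$
\tau_\ve^u>t_0,\qquad\|U^{u,\ve}(t_0)-U^u(t_0)\|\le\eta,\qquad\ve\|V^{t_0}\|_{[0,T]}\le\eta.
$$
Choose $i$ with $U^u(t_0)\in B_{\eta_i/3}(v_i)$. The inputs of $U^u(t_0+\cdot)$ and $U^{u,\ve}(t_0+\cdot)$ are both within $\eta_i$ of $\Phi v_i$ on $[0,T]$. So $\tau^u$ and $\tau^u_\ve$ are both within $\delta/2$ of $t_0+\tau^{v_i}$.
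\end{proof}

The proof also shows that $\sup_{u\in\K}\tau^u<\infty$.

\section{An auxiliary domain}\label{secg}

Put $m=\|z\|_{p+1}$ and $\psi(s)=\frac12m^{p-1}s^2-\frac1{p+1}s^{p+1}$. The function $\psi$ increases strictly on $[0,m]$ and decreases strictly afterwards.

\begin{lemma}\label{well}
We have $S(v)\ge\psi(\|v\|_{p+1})$, with equality exactly for the multiples of $z$. Every equilibrium $\zeta\notin\{\0,z,-z\}$ has $S(\zeta)>S(z)$.
\end{lemma}

\begin{proof}
By compact embedding, $\|v'\|_2/\|v\|_{p+1}$ attains its minimum on $H_0^1\setminus\{\0\}$. If $v$ is a minimizer, so is $|v|$. By the Euler--Lagrange equation a positive multiple of $|v|$ is an equilibrium, hence equals $z$. As $z>0$ on $(0,1)$, the minimizers are the nonzero multiples of $z$.

Every equilibrium satisfies $\|\zeta'\|_2^2=\|\zeta\|_{p+1}^{p+1}$. Applying this to $z$ gives $\|v'\|_2^2\ge m^{p-1}\|v\|_{p+1}^2$, with equality exactly for the multiples of $z$. This is the first claim. For an equilibrium $\zeta\notin\{\0,\pm z\}$ it follows that $\|\zeta\|_{p+1}>m$, so $S(\zeta)=(\frac12-\frac1{p+1})\|\zeta\|_{p+1}^{p+1}>S(z)$.
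\end{proof}

\begin{prop}\label{domain}
If $\ell>m$ is close enough to $m$, the open set
$$
G=\{v\in E:\|v\|_{p+1}<\ell\}
$$
has the following properties.
\begin{enumerate}
\item[i.] The sets $\{v\in\Gb:S(v)\le a\}$ are compact, and $S>0$ on $\Gb\setminus\{\0\}$.
\item[ii.] Let $v\in\Gb\setminus\{\pm z\}$ with $S(v)\le S(z)$. Then either $\|v\|_{p+1}<m$ and $v\in\Dz$, or $\|v\|_{p+1}>m$ and $v\in\D_e^*$.
\item[iii.] If $X^\xi$ stays in $\Gb$ during $[0,t]$, then $\|X^\xi(t)-\xi(t)\|\le\ell^p\sqrt t$. In particular no solution explodes without first leaving $\Gb$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets in (i) are bounded in $H_0^1$, and they are closed in $E$ by weak lower semicontinuity of the norm. So they are compact. Positivity holds as soon as $\psi(\ell)>0$. Part (iii) follows from the second bound in \eqref{heat}, because $\|g(v)\|_1\le\ell^p$ on $\Gb$.

Let $v$ be as in (ii). Then $S(U^v(t))<S(z)$ for $t>0$. Otherwise, by \eqref{energy}, $v$ would be an equilibrium with potential $S(z)$, which Lemma \ref{well} excludes. By the same lemma, the orbit of $v$ never meets the sphere $\{\|\cdot\|_{p+1}=m\}$, and the only equilibrium it can approach in $H^2$ is $\0$. We now apply Proposition \ref{dich}. If the orbit is inside the sphere, then $S\ge0$ along it, so it enters $B_{r_0}$ and $v\in\Dz$. If it is outside, it cannot approach $\0$, so it explodes.

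It remains to see that this explosion is one-sided. As $\ell\searrow m$, the compact sets $\{S\le S(z),\ m\le\|\cdot\|_{p+1}\le\ell\}$ decrease to $\{\pm z\}$. So for $\ell$ close to $m$ they lie in $B_{r_0}(z)\cup B_{r_0}(-z)$. If $v\in B_{r_0}(z)$, then $\min\{v,0\}\in B_{r_0}$, and hence $U^v\ge U^{\min\{v,0\}}\ge-2r_0$. The other case is symmetric.
\end{proof}

We fix such an $\ell$. By (i), if $S>a$ at every point of a closed set $A\subseteq\Gb$, then $\inf_AS>a$.

\section{Leaving $G$}\label{escape}

In this section the initial datum has law $\nu_\ve$ and is independent of the noise. We write $P_\nu$ for the resulting probability. Let $\sigma$ be the first time at which $U\notin G$. By Proposition \ref{domain}(iii), $\sigma<\tau_\ve$ unless both are infinite. The basic estimate is the following.

\begin{lemma}\label{dom}
Let $A\subseteq\Gb$ be closed and let $a<2\inf_AS$. For all small $\ve$,
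$$
\sup_{t\ge0}P_\nu\big(t<\tau_\ve,\ U(t)\in A\big)\le\mu_\ve(A)\le e^{-a/\ve^2}.
$$
\end{lemma}

\begin{proof}
Let $g_n(y)=g(\max\{-n,\min\{y,n\}\})$ and $Q_n(v)=\int_0^1\int_0^{v(x)}g_n(y)\,dy\,dx$. By Proposition \ref{invariant}, the measure $\mu_{\ve,n}=e^{2Q_n/\ve^2}\nu_\ve$ is invariant for the equation with source $g_n$. Since $0\le Q_n\le Q$, we have $\nu_\ve\le\mu_{\ve,n}\le\mu_\ve$. So the solution of that equation started from $\nu_\ve$ has law at most $\mu_\ve$ at all times. It agrees with $U$ until $\|U\|$ reaches $n$. Letting $n\to\infty$ gives the first inequality.

The function $Q$ is continuous and bounded on $A$. Given $\gamma>0$, cover $A$ by finitely many closed sets $A_j=A\cap\{j\gamma\le Q\le(j+1)\gamma\}$. On $A_j\cap H^1_0$ we have $\|v'\|_2^2\ge2\inf_AS+2j\gamma$. By \eqref{gibbs} and \eqref{schilder}, $\limsup\ve^2\log\mu_\ve(A_j)\le-2\inf_AS+2\gamma$. Taking $\gamma$ small gives the second inequality.
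\end{proof}

We apply this to $A=\{v\in\Gb:\|v\|\ge\rho\}$. For every $\rho>0$ there is $c>0$ such that, for small $\ve$,
\begin{equation}\label{near}
\sup_{t\ge0}P_\nu\big(\sigma>t,\ U(t)\notin B_\rho\big)\le e^{-c/\ve^2}.
\end{equation}
A union bound extends Lemma \ref{dom} from single times to long intervals.

\begin{lemma}\label{avoid}
Let $A\subseteq\Gb$ be closed and let $0<a<2\inf_AS$. Then
$$
\lim_{\ve\to0}P_\nu\big(U(t)\in A\text{ for some }t\le\sigma\wedge e^{a/\ve^2}\big)=0.
$$
\end{lemma}

\begin{proof}
Choose $a<b<b'<2\inf_AS$. The compact set $K=\{v\in\Gb:2S(v)\le b'\}$ is disjoint from $A$, so $d(K,A)>4\eta$ for some $\eta>0$. Put $A'=\{v\in\Gb:d(v,K)\ge\eta\}$, and note that $2\inf_{A'}S>b$. Take $\kappa>0$ so small that
$$
\ell^p\sqrt\kappa\le\eta,\qquad \eta^2/\sqrt\kappa\ge b,\qquad \|\Phi_sv-v\|\le\eta\ \text{ for all } v\in K,\ s\le\kappa.
$$
Suppose that $U(t)\in A$ with $t\le\sigma$, and write $t=k\kappa+s$ with $k$ an integer and $0\le s<\kappa$. We claim that $U(k\kappa)\in A'$ or $\ve\|V^{k\kappa}\|_{[0,\kappa]}>\eta$. If not, pick $v\in K$ within $\eta$ of $U(k\kappa)$. Proposition \ref{domain}(iii) gives
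$$
\|U(t)-v\|\le\|\Phi_s(U(k\kappa)-v)\|+\|\Phi_sv-v\|+\ve\|V^{k\kappa}(s)\|+\ell^p\sqrt s\le4\eta,
$$
a contradiction. By Lemma \ref{dom} and \eqref{tail}, the probability in the statement is therefore at most $2(1+\kappa^{-1}e^{a/\ve^2})e^{-b/\ve^2}$.
\end{proof}

Because of \eqref{near}, an upper bound on $\sigma$ requires a way out of $G$ only from near the origin.

\begin{lemma}\label{wayout}
For every $\gamma>0$ there are $\rho,T>0$ such that, for small $\ve$,
$$
\inf_{u\in B_\rho}P_u(\sigma\le T)\ge e^{-(\Delta+\gamma)/\ve^2}.
$$
\end{lemma}

\begin{proof}
For a path $\varphi\in\mathcal H_T$ put $h=\p_t\varphi-\p^2_{xx}\varphi-g(\varphi)$, and call $\frac12\iint h^2$ its cost. For small $\theta>0$ let $z_\pm=(1\pm\theta)z$. By Lemma \ref{well} and Proposition \ref{domain}, $S(z_\pm)<S(z)$, $z_-\in\Dz$ and $z_+\in\D_e^*$. By Proposition \ref{dich}, $y_n=U^{z_-}(t_n)\to\0$ in $H^2$ for some $t_n\to\infty$. We join four paths.
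\begin{enumerate}
\item[i.] The segment from $\0$ to $y_n$, run in unit time. Its cost tends to $0$ as $n\to\infty$.
\item[ii.] The reversed orbit $U^{z_-}(t_n-\cdot)$ from $y_n$ to $z_-$. Here $h=2\p_t\varphi$. By \eqref{energy} the cost is $2(S(z_-)-S(y_n))$, which tends to $2S(z_-)<\Delta$.
\item[iii.] The segment from $z_-$ to $z_+$, run in unit time. Its cost is $O(\theta^2)$, because $z$ is an equilibrium.
\item[iv.] The orbit of $z_+$, up to a time at which it is outside $\Gb$. Its cost is zero.
\end{enumerate}
Taking $\theta$ small and then $n$ large, we get $\varphi\in\mathcal H_T$ with $\varphi(0)=\0$, $\varphi(T)\notin\Gb$ and cost below $\Delta+\gamma/2$. This path is the solution with input $\Phi*h$. By Proposition \ref{basic}(ii) there is $\rho>0$ such that $\sigma\le T$ whenever $u\in B_\rho$ and $\|\ve V-\Phi*h\|_{[0,T]}\le\rho$. We conclude by \eqref{shift} and \eqref{tail}.
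\end{proof}

\begin{theorem}\label{exit}
There is a constant $T_*$ such that, for each $\delta>0$, the following hold with $P_\nu$-probability tending to one.
\begin{enumerate}
\item[i.] $e^{(\Delta-\delta)/\ve^2}<\sigma<e^{(\Delta+\delta)/\ve^2}$.
\item[ii.] $\sigma<\tau_\ve\le\sigma+T_*$.
\item[iii.] $\tau_\ve(\Dz^c)\le\sigma$ and $U(\tau_\ve(\Dz^c))\in B_\delta(z)\cup B_\delta(-z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta<\Delta$. With probability tending to one, $U(0)\in\Dz$ and $\|U(0)\|_{p+1}<m$. The process must then cross the sphere $\{\|\cdot\|_{p+1}=m\}$ before time $\sigma$. On this sphere $2S\ge\Delta$, so Lemma \ref{avoid} gives the lower bound in (i).

For the upper bound, take $\rho,T$ from Lemma \ref{wayout} with $\gamma=\delta/2$, and put $q=e^{-(\Delta+\delta/2)/\ve^2}$. By \eqref{near} and the Markov property at time $kT$,
$$
P_\nu(\sigma>kT)\le e^{-c/\ve^2}+q^{-1}P_\nu\big(kT<\sigma\le(k+1)T\big).
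$$
Averaging over $0\le k<n$ gives $P_\nu(\sigma>nT)\le e^{-c/\ve^2}+(nq)^{-1}$. The choice $n=\lceil(\ve q)^{-1}\rceil$ completes the proof of (i).

The upper bound holds for every $\delta$. Combining it with Lemma \ref{avoid}, we obtain
\begin{equation}\label{never}
P_\nu\big(U\text{ visits }A\text{ during }[0,\sigma]\big)\to0\quad\text{if $A\subseteq\Gb$ is closed and $S>S(z)$ on $A$.}
\end{equation}

By Proposition \ref{domain}, $\{v\in\p G:S(v)\le S(z)\}$ is a compact subset of the open set $\D_e^*$. So it has an open neighborhood $N$ that is well inside $\D_e^*$. By \eqref{never} with $A=\p G\setminus N$, we have $U(\sigma)\in N$ with probability tending to one. The strong Markov property and Theorem \ref{thm1} give (ii), with $T_*=1+\sup_{v\in N}\tau^v$.

If $U(0)\in\Dz$ and $U(\sigma)\in N$, the process leaves $\Dz$ by time $\sigma$, at a point of $\p\Dz$. The open sets $\Dz$ and $\D_e^*$ do not meet $\p\Dz$. So Proposition \ref{domain}(ii) shows that $S>S(z)$ on
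$$
A=\{v\in\p\Dz\cap\Gb:\ \|v-z\|\ge\delta,\ \|v+z\|\ge\delta\},
$$
and (iii) follows from \eqref{never}.
\end{proof}

\section{The explosion time for $u\in\Dz$}\label{final}

It remains to show that the initial datum is forgotten long before anything else happens. Put $n_\ve=\lceil1/\ve\rceil$ and $r=r_0/2$, so that $B_{2r}\subseteq\Dz$ and $B_r$ is well inside $\Dz$. When we speak of the law of $U(t)$, exploded paths are sent to a cemetery state.

\begin{prop}\label{memory}
Let $\K$ be well inside $\Dz$. As $\ve\to0$, uniformly in $u\in\K$:
\begin{enumerate}
\item[i.] with $P_u$-probability tending to one, $U$ exists and stays in $\Dz$ during $[0,n_\ve]$;
\item[ii.] the total variation distance between the laws of $U(n_\ve)$ under $P_u$ and under $P_\0$ tends to zero.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\0\in\K$. Take $t_0$ and $\K'$ from Lemma \ref{bounded}. Every point of $\K'$ has a neighborhood that the flow carries into $B_{r/4}$ at some time, and orbits stay in $B_{r/2}$ from then on. By compactness there is an integer $T$ with $U^u(T)\in B_{r/2}$ for all $u\in\K$. The set $\{U^v(t):v\in\K',\ t\le T\}$ is a compact subset of the open set $\Dz$. Together with Lemma \ref{bounded}, this shows that $\{U^u(t):u\in\K,\ t\le T\}$ is well inside $\Dz$. By Proposition \ref{basic}(ii) and \eqref{tail}, with probability tending to one, all the $U^{u,\ve}$ with $u\in\K$ stay in $\Dz$ up to time $T$ and lie in $B_r$ at that time.

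By \eqref{tail} again, with probability tending to one $\ve\|V^k\|_{[0,1]}\le r/2$ for all integers $k<n_\ve$. On both events, Lemma \ref{origin} keeps these solutions in $B_{2r}$ during $[T,n_\ve]$, which proves (i). It also shows that at time $n_\ve-1$ the solutions $U^{u,\ve}$ and $U^{\0,\ve}$ lie in $B_r$, at distance at most $2r\cdot2^{-(n_\ve-1-T)}\le\ve^2$.

By the Markov property, it now suffices to show that the laws of $U^{v,\ve}(1)$ and $U^{w,\ve}(1)$ are at distance $o(1)$, uniformly over $v,w\in B_r$ with $\|v-w\|\le\ve^2$. By Lemma \ref{origin} we may, with an error $o(1)$, replace $g$ by its truncation $\tilde g=g_{2r}$, which is $1$-Lipschitz. Let $X$ solve the truncated equation from $v$, and put
$$
Y(t)=X(t)+(1-t)\Phi_t(w-v),\qquad h=\tilde g(X)-\tilde g(Y)-\Phi(w-v).
$$
Then $Y(1)=X(1)$, and on $[0,1]$ we have $|h|\le2\ve^2$ and
$$
Y=\Phi w+\Phi*\tilde g(Y)+\ve V+\Phi*h.
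$$
Apply Girsanov's theorem to $h/\ve$. Under $Z\,dP$, the process $Y$ is the solution of the truncated equation from $w$. So the distance in question is at most $\mathbb E|Z-1|\le(e^{4\ve^2}-1)^{1/2}$.
\end{proof}

Since $\nu_\ve(B_r)\to1$, both conclusions also hold with $P_\nu$ in place of $P_u$. On the event in (i), the explosion time and the time and place of exit from $\Dz$ are functions of the path after $n_\ve$. Hence, by the Markov property,
\begin{equation}\label{transfer}
\lim_{\ve\to0}\ \sup_{u\in\K}\ \sup_{\mathcal A}|P_u(\mathcal A)-P_\nu(\mathcal A)|=0,
\end{equation}
where $\mathcal A$ ranges over the events determined by these three quantities and by the path after $n_\ve$.

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Under $P_\nu$ both statements are contained in Theorem \ref{exit}. Now apply \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
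Let $F(t)=P_\nu(\tau_\ve>t)$. All the terms $o(1)$ below are uniform in $s,t\ge0$. The Markov property at time $t$, together with \eqref{near} and with \eqref{transfer} for the set $B_r$, gives
\begin{equation}\label{factor}
P_\nu(\sigma>t,\ \tau_\ve>t+s)=P_\nu(\sigma>t)\,F(s)+o(1).
\end{equation}
Since $F(2T_*)\to1$, it follows that $P_\nu(\sigma>t,\ \tau_\ve\le t+2T_*)=o(1)$. If $0<\sigma\le t<\tau_\ve\le\sigma+T_*$, then $t'=\max\{t-T_*,0\}$ satisfies $\sigma>t'$ and $\tau_\ve\le t'+2T_*$. By Theorem \ref{exit} we conclude that $P_\nu(\sigma\le t<\tau_\ve)=o(1)$. So $\sigma$ can be replaced by $\tau_\ve$ in \eqref{factor}:
$$
F(t+s)=F(t)F(s)+o(1).
$$
The definition of $\beta_\ve$ and \eqref{transfer} give $F(\beta_\ve)\le e^{-1}+o(1)$ and $F(\beta_\ve-1)\ge e^{-1}-o(1)$. As $F(1)\to1$, we get $F(\beta_\ve)\to e^{-1}$. For a fixed integer $k\ge1$ we have $F(\beta_\ve/k)^k=F(\beta_\ve)+o(1)$, and hence $F(j\beta_\ve/k)\to e^{-j/k}$ for every $j\ge1$. By monotonicity, $F(t\beta_\ve)\to e^{-t}$ for all $t>0$. A last use of \eqref{transfer} finishes the proof.
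\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Choose $\rho$ such that $|f-f(\0)|\le\delta/2$ on $B_\rho$. Let $L$ be the total time that $U$ spends outside $B_\rho$ before it explodes. Every average in the statement is within $\delta/2+2\sup|f|\cdot L/R_\ve$ of $f(\0)$. So it suffices to show that $L/R_\ve\to0$ in probability, uniformly over $\K$. The interval $[0,n_\ve]$ contributes at most $n_\ve=o(R_\ve)$ to $L$, so by \eqref{transfer} we may work under $P_\nu$.

Take $c$ from \eqref{near}, and let $L'$ be the time spent outside $B_\rho$ before $\sigma\wedge e^{(\Delta+c/2)/\ve^2}$. By Theorem \ref{exit}, $L\le L'+T_*$ with probability tending to one. By \eqref{near}, the mean of $L'$ is at most $e^{(\Delta-c/2)/\ve^2}$. This is $o(R_\ve)$, because $\ve^2\log R_\ve\to\Delta$. Markov's inequality concludes the proof.
\end{proof}

\section{Appendix}

\subsection{Comparison and continuity}

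\begin{prop}\label{basic}
Let $\xi,\xi'$ be two inputs.
\begin{enumerate}
\item[i.] If $\xi\le\xi'$ on $[0,T]$ and both solutions exist there, then $X^{\xi'}-X^\xi\ge\xi'-\xi$ on $[0,T]$.
\item[ii.] For all $M,T$ there is $C$ with the following property. If $\tau(\xi)>T$, $\|X^\xi\|_{[0,T]}\le M$ and $\|\xi'-\xi\|_{[0,T]}\le1/C$, then $\tau(\xi')>T$ and $\|X^{\xi'}-X^\xi\|_{[0,T]}\le C\|\xi'-\xi\|_{[0,T]}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $g$ is increasing and locally Lipschitz, $D=(X^\xi-X^{\xi'})^+$ satisfies $\|D(t)\|\le L\int_0^t\|D(s)\|\,ds$ for some $L$. So $D=0$, and then $\Phi*(g(X^{\xi'})-g(X^\xi))\ge0$.

(ii) Let $L$ be the Lipschitz constant of $g$ on $[-M-1,M+1]$. Until the distance between the solutions reaches $1$, Gronwall's lemma bounds it by $e^{LT}\|\xi'-\xi\|_{[0,T]}$. So $C=2e^{LT}$ works.
\end{proof}

\subsection{The Gibbs measure of the truncated equation}

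The following fact is classical; see for instance \cite{F}. We use the notation from the proof of Lemma \ref{dom}.

\begin{prop}\label{invariant}
The finite measure $e^{2Q_n/\ve^2}\nu_\ve$ is invariant for \eqref{spde} with $g$ replaced by $g_n$.
\end{prop}

\begin{proof}
Under $\nu_\ve$, the coefficients of $v$ in the basis $\sqrt2\sin k\pi x$ are independent centered Gaussians with variances $\ve^2/(2\pi^2k^2)$. Let $\Pi_j$ be the projection onto the first $j$ modes, and replace the source $g_n(v)$ by $\Pi_jg_n(\Pi_jv)$. The first $j$ coefficients then form a gradient diffusion in $\R^j$, with Lipschitz drift and potential $\frac12\|v'\|_2^2-Q_n(v)$. The others are independent Ornstein--Uhlenbeck processes. So $e^{2Q_n(\Pi_jv)/\ve^2}\nu_\ve(dv)$ is invariant for this system.

Let $j\to\infty$. For each initial datum, the solutions converge pathwise in $L^2(0,1)$ to the solution with source $g_n$, by Gronwall's lemma. The densities converge pointwise, and they are bounded by the $\nu_\ve$-integrable function $e^{2n^p\|v\|_2/\ve^2}$. So the invariance identity passes to the limit for bounded continuous functions on $L^2(0,1)$. These functions determine finite Borel measures on $E$.
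\end{proof}

\end{document}
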